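\documentclass[10pt]{article}
\usepackage{geometry, enumerate, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Not}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcW}{\mathcal{W}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Covering Numbers of Symmetric and Alternating Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The covering number $\sigma(G)$ of a noncyclic finite group $G$ is the least number of proper subgroups whose union is $G$. We determine $\sigma(S_n)$ for every sufficiently large $n$, and $\sigma(A_n)$ for every sufficiently large $n$ that is not a prime of the form $(q^d-1)/(q-1)$. The hardest case is that of $A_n$ with $4\mid n$, where we use additive combinatorics to prove that
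\[
\sigma(A_n)=2^{n-2}+\tfrac12\tbinom{n}{n/2}-\tfrac12\tbinom{n/2}{n/4}-1 .
\]
It follows that, in these degrees, no minimal cover of $A_n$ is a union of conjugacy classes of subgroups.
\end{abstract}

\section{Introduction}

This paper determines how many proper subgroups are needed to exhaust a large symmetric or alternating group. A \textit{cover} of a group $G$ is a family of proper subgroups with union $G$. Every noncyclic finite group has a cover. The least size of one is the \textit{covering number} $\sigma(G)$, and covers of that size are called \textit{minimal}. The same definitions, with subrings in place of subgroups, apply to rings.

For rings, finite covering numbers are now known explicitly. Swartz and Werner \cite{SW1} reduced their calculation to finite rings of prime characteristic and settled the commutative case. They later showed that every such number is given by one of a short list of formulas \cite{SW2}. For groups, Tomkinson \cite{Tom} settled the solvable case, confirming a conjecture of Cohn \cite{Cohn}; see \cite{GKS} for later developments. Any list of formulas for all groups would have to include $S_n$ and $A_n$, and their covering numbers have been found only in special degrees.

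\begin{thm}\label{thm:known}\mbox{}
\begin{enumerate}[(1)]
\item \cite{Maroti} If $n\ge 11$ is odd, then $\sigma(S_n)=2^{n-1}$. If $n\ge 6$ and $n\equiv 2 \pmod 4$, then $\sigma(A_n)=2^{n-2}$.
\item \cite{Swartz} If $n\ge 24$ and $6\mid n$, then $\sigma(S_n)=\frac12\binom{n}{n/2}+\sum_{i=0}^{n/3-1}\binom ni$.
\end{enumerate}
\end{thm}

Fumagalli, Garonzi, and Gheri \cite{FGG} computed $\sigma(A_n)$ for $n\ge 21$ with $n\equiv3\pmod{18}$. In the other degrees, the closest earlier results are the bounds in \cite{Maroti}, the asymptotic formulas in \cite{FGM,FGG}, and computations for small $n$ such as those in \cite{KNS}.

\begin{ques}
What are $\sigma(S_n)$ and $\sigma(A_n)$ in the remaining degrees?
\end{ques}

We answer this for all large $n$, apart from one sparse family of alternating groups. Call a prime \textit{projective} if it equals $(q^d-1)/(q-1)$ for some prime power $q$ and some $d\ge2$. Let $p$ be the least prime divisor of $n$, let $m=\lfloor n/3\rfloor$, and let $\Sigma_k=\sum_{i=1}^k\binom ni$. Define
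\[
\kappa(n)=\begin{cases}\dfrac{n!}{(n/p)!^p\,p!}& n\text{ composite}\\[8pt] (n-2)!& n\text{ prime}\end{cases}
\qquad
\tau(n)=\begin{cases}
\Sigma_{m-1}& n\equiv0\pmod 6\\
\Sigma_{m-1}+\binom{n-1}{m}& n\equiv1\pmod 6\\
\Sigma_{m}& n\equiv2,5\pmod 6\\
\Sigma_{m-2}+\binom{n}{m}& n\equiv4\pmod 6\\
\Sigma_{m-2}& n\equiv3\pmod{18}\\
\Sigma_{m-2}+\binom{n-1}{m-1}& n\equiv9,15\pmod{18}.
\end{cases}
\]

\begin{thm}\label{thm:main}
The following hold for all sufficiently large $n$.
\begin{enumerate}[(1)]
\item If $n$ is even, then $\sigma(S_n)=1+\kappa(n)+\tau(n)$.
\item If $n$ is odd and is not a projective prime, then $\sigma(A_n)=\kappa(n)+\tau(n)$.
\item If $4\mid n$, then $\sigma(A_n)=2^{n-2}+\frac12\binom n{n/2}-\frac12\binom{n/2}{n/4}-1$.
\end{enumerate}
\end{thm}

Theorems \ref{thm:known} and \ref{thm:main} together account for every large symmetric group, and for every large alternating group whose degree is not a projective prime. We do not determine $\sigma(A_n)$ for projective primes, of which there are $O(\sqrt x)$ up to $x$. Nor do we make the lower bound on $n$ explicit. Some such bound is needed: $\sigma(S_8)=64$ by \cite{KNS}, while the formula gives $72$.

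The term $\frac12\binom{n/2}{n/4}$ in part (3) comes from a cover that depends on the choice of a perfect matching of the $n$ points. Some loss of symmetry is unavoidable.

\begin{cor}\label{cor:normal}
If $n$ is sufficiently large and $4\mid n$, then no minimal cover of $A_n$ is a union of conjugacy classes of subgroups.
\end{cor}

Several of our methods have antecedents. The use of permutations with few cycles to force subgroups into a cover comes from \cite{Maroti,Swartz}. The set problem behind parts (1) and (2) is close to the problem on families without three disjoint members that was solved by Kleitman \cite{Kleitman}, Frankl, and Quinn. We adapt Kleitman's averaging argument, and the weighted form of Katona's circle method used by Frankl and Kupavskii \cite{FK}. The tools for part (3) are credited where they appear.

Section \ref{sec:basic} records facts about large subgroups of $S_n$. In Section \ref{sec:red}, we reduce the lower bounds to two problems about families of sets. The first is solved in Section \ref{sec:three} and the second in Section \ref{sec:four}, which ends with the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:normal}.

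\section{Basic Properties}\label{sec:basic}

From now on, $n$ is sufficiently large and $\Omega=\{1,\dots,n\}$. Fixed points of a permutation count as cycles. For $\varnothing\ne X\subsetneq\Omega$, let $\overline X=\Omega\setminus X$, and call $[X]=\{X,\overline X\}$ a \textit{bipartition} of \textit{size} $\min(|X|,|\overline X|)$. A set or bipartition of size $n/2$ is \textit{balanced}. A permutation stabilizes $[X]$ exactly when $X$ is a union of its cycles, or all of its cycles alternate between $X$ and $\overline X$.

For a divisor $d$ of $n$ with $1<d<n$, a \textit{$d$-block subgroup} is the stabilizer of a partition of $\Omega$ into $d$ parts of equal size. In $S_n$, it has order $W(d)=(n/d)!^d\,d!$.

\begin{thm}\label{thm:prim}
Let $H\le S_n$ be a primitive group that does not contain $A_n$.
\begin{enumerate}[(1)]
\item \cite{PS} $|H|<4^n$.
\item \cite[Sec.\ 3.5]{DM} If $n>23$ is a prime that is not projective, then $H$ lies in a conjugate of $\mathrm{AGL}(1,n)$.
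\end{enumerate}
\end{thm}

\begin{lem}\label{lem:orders}
The following estimates are uniform in $d$.
\begin{enumerate}[(1)]
\item $W(d)\le n^{O(1)}\,n!/\min(d,4)^n$.
\item If $n$ is composite and $d>p$, then $W(d)=o(W(p))$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $a=n/d$. For $d\le50$, part (1) follows from Stirling's formula. For $d>50$,
\[
\frac{n!}{W(d)}=\prod_{j=1}^d\binom{ja-1}{a-1}\ge (d!)^{a-1}\ge (d/e)^{n/2}\ge4^n.
\]

For (2), note that $p\le a$ and $p^2\le n$. If $a<\log^2n$, compare $W(d)\le a^nn^{n/2}$ with $W(p)\ge (n/ep)^n$. Otherwise, Stirling's formula gives
\[
\log W(d)=n\log(n/d)-n+\tfrac d2\log(2\pi n/d)+\log d!+\theta,\qquad 0<\theta<d^2/n,
\]
and similarly for $p$. Since $n\log(d/p)\ge a(d-p)$ and $d^2/n=O(d-p)$, we get $\log W(d)-\log W(p)\le(d-p)(O(\log n)-a)$, which tends to $-\infty$.
\end{proof}

A multinomial coefficient with $c$ parts is at most $c^n$. So, for any partition of $\Omega$ into $c$ nonempty parts,
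\begin{equation}\label{eq:cycles}
\text{at least } n!/(c^nn^c)\text{ permutations have these parts as their cycles.}
\end{equation}

\begin{Def}
We say that $G$ has \textit{type I} if either $G=S_n$ and $n\equiv2,4\pmod6$, or $G=A_n$ and $n$ is odd and not a projective prime. The \textit{principal} subgroups of such a group are its $p$-block subgroups if $n$ is composite, and the normalizers of its Sylow $n$-subgroups if $n$ is prime. A triple $(a,b,c)$ of positive integers with sum $n$ is \textit{free} if no principal subgroup contains a permutation of cycle type $(a,b,c)$.
\end{Def}

There are $\kappa(n)$ principal subgroups, and each $n$-cycle lies in exactly one of them.

\begin{lem}\label{lem:free}
Suppose that $(a,b,c)$ is not free. If $n$ is prime, then its entries are $1$, $(n-1)/2$, $(n-1)/2$. If $n$ is composite, then one of the following holds.
\begin{enumerate}[(i)]
\item All three entries are divisible by $p$.
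\item All three entries are divisible by $n/p$.
\item One entry equals $in/p$ for an integer $i$, and the other two are divisible by $p-i$.
\end{enumerate}
\end{lem}
\begin{proof}
For $n$ prime, an element of $\mathrm{AGL}(1,n)$ with three cycles has a fixed point and two cycles of equal length. For $n$ composite, consider the orbits of the permutation on the $p$ blocks. An orbit of length $i$ is a union of cycles of total length $in/p$, each of length divisible by $i$. Cases (i), (ii), and (iii) correspond to one, three, and two orbits.
\end{proof}

\section{Reduction Theorems}\label{sec:red}

Both reductions rest on one observation: a subgroup of small order can be traded, on average, for less than one large subgroup.

\begin{Def}
A family $\mcF$ of bipartitions of size less than $n/2$ \textit{blocks} $(a,b,c)$ if, whenever $\Omega$ is partitioned into sets $A,B,C$ of sizes $a,b,c$, one of $[A],[B],[C]$ is in $\mcF$. Let $\tau^*(n)$ be the least size of a family that blocks every free triple.
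\end{Def}

Taking all bipartitions of size at most $m$ shows that $\tau^*(n)\le\Sigma_m$.

\begin{thm}\label{thm:red1}
If $G$ has type I, then $\sigma(G)\ge\kappa(n)+\tau^*(n)$. The inequality is strict when $G=S_n$.
\end{thm}
\begin{proof}
Let $\mcC$ be a minimal cover. After enlarging its members, we may assume that each of them is a principal subgroup, the stabilizer of a bipartition of size less than $n/2$, the subgroup $A_n$ of $S_n$, or a \textit{small} subgroup. Here, small means a $d$-block subgroup with $d>p$, or a primitive group of order less than $4^n$. When $n$ is prime, Theorem \ref{thm:prim}(2) allows us to assume that there are no small members. Let $t$ be the number of small members. In type I, $d>p$ implies $d\ge4$, so each has order at most $n^{O(1)}n!/4^n$.

An $n$-cycle lies in exactly one $d$-block subgroup for each $d$, so each such subgroup contains $W(d)/n$ of the $n$-cycles. By Lemma \ref{lem:orders}(2) and the bound $4^n=o(W(p)/n)$, a small subgroup contains at most a quarter as many $n$-cycles as a principal one. Only principal and small members contain $n$-cycles. Hence, at most $t/4$ principal subgroups are missing from $\mcC$.

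Let $\mcF$ be the family of bipartitions of size less than $n/2$ whose stabilizers are in $\mcC$. Consider a partition $A,B,C$ whose sizes form a free triple and for which $[A],[B],[C]\notin\mcF$. The permutations with these cycles have the same parity as an $n$-cycle. So, they lie in $G$, and only small members can contain them. By \eqref{eq:cycles}, there are at most $t\,n^{O(1)}(3/4)^n\le t/4$ such partitions. Adding one bipartition to $\mcF$ for each of them produces a family that blocks every free triple. Thus,
\[
|\mcC|\ge(\kappa(n)-t/4)+(\tau^*(n)-t/4)+t\ge\kappa(n)+\tau^*(n).
\]

Now let $G=S_n$. If $A_n\in\mcC$, then it is a member that we have not counted. Otherwise, let $k$ be the odd number in $\{n/2-1,n/2-2\}$. A permutation with two cycles, of lengths $k$ and $n-k$, stabilizes only one bipartition. By \eqref{eq:cycles}, $\mcF$ contains all but $t/4$ of the bipartitions of size $k$. Hence, $|\mcC|\ge\kappa(n)+\binom nk$, and $\binom nk>\Sigma_m\ge\tau^*(n)$.
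\end{proof}

For the second reduction, regard the subsets of $\Omega$ as the vectors of $V=\F_2^n$, so that $X+Y$ is the symmetric difference. Let $\mcB\subseteq V$ consist of the balanced sets.

\begin{Def}\label{def:adm}
Let $\mcO\subseteq\mcB$ and $\mcS\subseteq V\setminus\mcB$, with $\varnothing\in\mcS$. An ordered pair $(X,Y)$ of elements of $\mcO$ is \textit{bad} if $X+Y\notin\mcS\cup(\mcB\setminus\mcO)$. We call $(\mcO,\mcS)$ \textit{admissible} if each $X\in\mcO$ is the first entry of at most $2^{0.45n}$ bad pairs, and each $D\in V$ is the sum of at most $2^{0.45n}$ bad pairs.
\end{Def}

\begin{thm}\label{thm:red2}
If $4\mid n$, then there is an admissible pair $(\mcO,\mcS)$ such that
\[
\sigma(A_n)\ge2^{n-2}+\tfrac12\tbinom n{n/2}-\tfrac12\big(|\mcO|-|\mcS|\big)-1.
\]
\end{thm}
\begin{proof}
Take a minimal cover. After enlarging its members, we may assume that it consists of the stabilizers of a family $\mcF$ of bipartitions (now of any size), together with $t$ subgroups of order at most $n^{O(1)}n!/3^n$.

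A permutation with exactly two cycles is even. If both have odd length, then it stabilizes only one bipartition. By \eqref{eq:cycles}, at most $t\,n^{O(1)}(2/3)^n\le t/4$ of the $2^{n-2}$ bipartitions of odd size are missing from $\mcF$.

Call $\{[X],[Y],[X+Y]\}$ a \textit{triangle} if $X,Y\in\mcB$ and $[X]\ne[Y]$. Let $D=X+Y$. Then $X$ contains half of $D$ and half of $\overline D$. Write $|D|=2a$ and $|\overline D|=2b$. The number of permutations with cycles $D$ and $\overline D$, both alternating between $X$ and $\overline X$, is
\[
a!\,(a-1)!\,b!\,(b-1)!\ge n!/(4^nn^2).
\]
The bipartitions stabilized by such a permutation are exactly the three in the triangle. So, at most $t\,n^{O(1)}(4/3)^n\le t\,2^{0.42n}$ triangles are disjoint from $\mcF$. At most $3t\,2^{-0.02n}\le t/4$ bipartitions lie in more than $2^{0.44n}$ of these triangles.

Add these bipartitions, and the missing ones of odd size, to $\mcF$. The new family $\mcF'$ satisfies $|\mcF'|\le\sigma(A_n)$. Let $\mcO=\{X\in\mcB:[X]\notin\mcF'\}$. Let $\mcS$ consist of $\varnothing$, $\Omega$, and the unbalanced sets $D$ of even size with $[D]\in\mcF'$. Then
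\[
|\mcF'|=2^{n-2}+\tfrac12\big(|\mcB|-|\mcO|+|\mcS|-2\big).
\]
Every bad pair comes from a triangle disjoint from $\mcF'$, and every bipartition lies in at most $2^{0.44n}$ such triangles. Each triangle accounts for at most four pairs with a given first entry or a given sum. So, $(\mcO,\mcS)$ is admissible.
\end{proof}

\section{Partitions into Three Parts}\label{sec:three}

Throughout this section, $G$ has type I and $\mcF$ blocks every free triple. We prove that $|\mcF|\ge\tau(n)$, and we abbreviate $[X]\in\mcF$ to $X\in\mcF$.

\begin{Not}
For $1\le m+i<n/2$, let $x_i$ be the proportion of sets of size $m+i$ that are in $\mcF$, let $u_i=1-x_i$, and let $w_i=\binom n{m+i}/\binom nm$. For $j\ge0$, let $U_j=\sum_{l\ge j}w_{-l}u_{-l}$.
\end{Not}

We have $w_{-j}\le2^{-j}$ for $j\ge 0$, $w_1=2+o(1)$, and $w_i\ge4-o(1)$ for $i\ge2$. Moreover, for each $j\ge0$,
\begin{equation}\label{eq:size}
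|\mcF|=\Sigma_{m-j}+\binom nm\Big(\sum_{i>-j}w_ix_i-U_j\Big).
\end{equation}

If $n$ is composite, then a multiple of $n/p$ other than $n/3$ differs from $n/3$ by at least $n/(3p)\ge\sqrt n/3$. So, by Lemma \ref{lem:free}, for any type I group:
\begin{equation}\label{eq:near}
\begin{minipage}{0.8\textwidth}
a triple whose entries are within $110$ of $m$ and different from $n/3$ is free unless all of its entries are divisible by $p$.
\end{minipage}
\end{equation}

We first deal with the sets that are smaller than the critical sizes.

\begin{lem}\label{lem:tail}
Let $R=\sum_{i\ge2}x_i$.
\begin{enumerate}[(1)]
\item If $n=3m$, then $U_3\le\frac38x_1+R$.
\item If $n=3m+1$, then $U_2\le\frac38x_1+R$.
\item If $n=3m+2$, then $U_3\le R$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $k=m-j\ge1$ be a size that occurs in the sum to be bounded, and write $n-k=2m+e$. Then $e\ge3$, and $e\ge5$ in case (3). We claim that there is a free triple $(k,b,c)$ with $m+1\le b\le c$ and $m+2\le c\le n-m-2$, in which $b\ge m+2$ if $e\ge5$.

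Start with $b+c=n-k$ and $c-b\in\{1,2\}$. This works if $n$ is prime, so let $n$ be composite. If $e\le100$, then it works by \eqref{eq:near} unless $p=2$ and $b,c$ are even. In that event, use $(k,b+1,c-1)$.

If $e>100$, then consider the eight triples $(k,b-s,c+s)$ with $0\le s\le7$, all of which satisfy the required inequalities. For at most two values of $s$, one of the last two entries is a multiple of $n/p$. By Lemma \ref{lem:free}, any other triple is free unless $p\mid b-s$, or $k=in/p$ and $p-i\mid b-s$. The last case requires $1\le i<p/3$, so $p\ge5$ and $p-i\ge4$. Thus, at most six values of $s$ fail, which proves the claim.

Averaging over the partitions with sizes $(k,b,c)$ gives $u_{-j}\le x_i+x_{i'}$, where $m+i$ and $m+i'$ are the sizes of the bipartitions determined by the last two parts. We have $i,i'\ge2$, except that one of them may be $1$ when $e\le4$. Multiply by $w_{-j}\le 2^{-j}$ and sum over $j$. The coefficient of $x_1$ is at most $\frac14+\frac18$, and it is $0$ in case (3). Every other coefficient is at most $2\sum_{j\ge2}2^{-j}=1$.
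\end{proof}

Below, $\langle P\rangle$ is $1$ if the statement $P$ holds and $0$ otherwise.

\begin{prop}\label{prop:2mod3}
If $n=3m+2$, then $|\mcF|\ge\Sigma_m$.
\end{prop}
\begin{proof}
Since $p\nmid m+1$, the triples $(m-j,m+1,m+1+j)$ are free for $j=0,1,2$. Choose a uniformly random partition $B,C,C'$ with sizes $m,m+1,m+1$, and random subsets $A_j\subseteq B$ of size $m-j$ for $j=1,2$. Then
\[
\langle B\notin\mcF\rangle+\sum_{j=1}^22^{-j}\langle A_j\notin\mcF\rangle\le
\langle C\in\mcF\rangle+\langle C'\in\mcF\rangle+\sum_{j=1}^22^{-j}\Big(\langle\overline{A_j\cup C}\in\mcF\rangle+\langle\overline{A_j\cup C'}\in\mcF\rangle\Big).
\]
Indeed, if $C,C'\in\mcF$, then the right side is at least $2$. If, say, $C\notin\mcF$, then $B\notin\mcF$ forces $C'\in\mcF$, and $A_j\notin\mcF$ forces $\overline{A_j\cup C}\in\mcF$.

Taking expectations and using Lemma \ref{lem:tail}, we get $U_0\le2x_1+x_2+\frac12x_3+R$. Here $w_1=2$ exactly, so \eqref{eq:size} gives the result.
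\end{proof}

\begin{prop}\label{prop:1mod6}
If $n=3m+1$ is odd, then $|\mcF|\ge\Sigma_{m-1}+\binom{n-1}m$.
\end{prop}
\begin{proof}
The triples $(m,m,m+1)$, $(m-1,m,m+2)$, and $(m-1,m+1,m+1)$ are free. Identify $\Omega$ with $\mathbb Z/n\mathbb Z$ by a uniformly random bijection. For $i\in\mathbb Z/n\mathbb Z$, let
\[
B_i=\{im+1,\dots,im+m\},\qquad A_i=B_i\setminus\{im+m\}.
\]
The sets $B_i,B_{i+1},B_{i+2}$ are pairwise disjoint. Define
\[
C_i=\overline{B_i\cup B_{i+1}},\quad C_i'=\overline{B_i\cup B_{i+2}},\quad D_i=\overline{A_i\cup B_{i+1}},\quad D_i'=\overline{A_i\cup B_{i+2}}.
\]
Since $3m\equiv-1\pmod n$, the sets $A_i,C_i,C_{i+2}$ partition $\Omega$.

Let $I=\{i:B_i\notin\mcF\}$ and $J=\{i:A_i\notin\mcF\}$. For $l=1,2$, let $E_l=\{i\in I:i+l\in I\}$. We claim that
\begin{equation}\label{eq:gaps}
|I|\le m+|E_1|+\tfrac12|E_2|.
\end{equation}
Suppose that $|I|=m+h$ with $h\ge1$. The gaps between cyclically consecutive elements of $I$ sum to $3m+1$. So, $2|E_1|+|E_2|\ge3|I|-(3m+1)=3h-1\ge2h$, as claimed.

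If $i\in E_1$, then $C_i\in\mcF$, and if $i\in E_2$, then $C_i'\in\mcF$. Now let $i\in J$. If $i+1$ or $i+2$ is in $I$, then $D_i$ or $D_i'$ is in $\mcF$. Otherwise, neither $i$ nor $i+2$ is in $E_1$, and $C_l\in\mcF$ for some $l\in\{i,i+2\}$. Each $l$ arises in this way from at most two elements of $J$. Together with \eqref{eq:gaps}, this gives
\[
|I|+\tfrac12|J|\le m+\sum_i\Big(\langle C_i\in\mcF\rangle+\tfrac12\langle C_i'\in\mcF\rangle+\tfrac12\langle D_i\in\mcF\rangle+\tfrac12\langle D_i'\in\mcF\rangle\Big).
\]
Taking expectations yields $u_0+\frac12u_{-1}\le\frac mn+\frac32x_1+x_2$. By Lemma \ref{lem:tail}, $U_0\le\frac mn+\frac{15}8x_1+x_2+R$. So, \eqref{eq:size} gives $|\mcF|\ge\Sigma_m-\frac mn\binom nm=\Sigma_{m-1}+\binom{n-1}m$.
\end{proof}

For the remaining cases, we use the eigenvalue proof of the Erd\H os--Ko--Rado theorem.

\begin{lem}\label{lem:hoffman}
Let $\mcG$ be a family of $k$-subsets of an $N$-set, where $N>2k$, and let $u=|\mcG|/\binom Nk$. Let $y$ be the proportion of $(N-2k)$-subsets whose complement is the union of two disjoint members of $\mcG$. Then $u\le\frac kN+\frac{N-k}ky$.
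\end{lem}
\begin{proof}
The least eigenvalue of the Kneser graph, divided by its degree, is $-k/(N-k)$ \cite{Lovasz}. So, the probability that two random disjoint $k$-sets both lie in $\mcG$ is at least
\[
u^2-\frac k{N-k}\,u(1-u)=\frac N{N-k}\,u\Big(u-\frac kN\Big).
\]
This probability is at most $y$. If $u>k/N$, it follows that $y\ge\frac k{N-k}(u-\frac kN)$.
\end{proof}

\begin{prop}\label{prop:4mod6}
If $n=3m+1$ is even, then $|\mcF|\ge\Sigma_{m-2}+\binom nm$.
\end{prop}
\begin{proof}
Adjoin a point $\infty$ to $\Omega$. Let $\mcG$ consist of the $m$-subsets of $\Omega$ not in $\mcF$, and the sets $A\cup\{\infty\}$ where $|A|=m-1$ and $A\notin\mcF$. The triples $(m,m,m+1)$ and $(m-1,m,m+2)$ are free. So, the part of $\Omega$ missed by two disjoint members of $\mcG$ is a member of $\mcF$ of size $m+1$ or $m+2$. Apply Lemma \ref{lem:hoffman} with $N=3m+2$ and $k=m$. Since $\binom Nm/\binom N{m+2}\to\frac14$, we obtain
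\[
|\mcG|\le\binom n{m-1}+\big(\tfrac12+o(1)\big)\binom nm(w_1x_1+w_2x_2).
\]
By Lemma \ref{lem:tail}, $U_0\le w_{-1}+(\frac{11}8+o(1))x_1+(2+o(1))x_2+R$. So, \eqref{eq:size} gives $|\mcF|\ge\Sigma_m-\binom n{m-1}$.
\end{proof}

\begin{prop}\label{prop:3mod6}
If $n=3m$, then $|\mcF|\ge\Sigma_{m-2}$. If also $3\nmid m-1$, then $|\mcF|\ge\Sigma_{m-2}+\binom{n-1}{m-1}$.
\end{prop}
\begin{proof}
Here $m$ is odd and $p=3$, so $(m-2,m,m+2)$ is free by Lemma \ref{lem:free}. Thus, $u_{-2}\le x_0+x_2$, and Lemma \ref{lem:tail} gives
\[
U_2\le\tfrac14x_0+\tfrac38x_1+\tfrac14x_2+R.
\]
The first claim follows from \eqref{eq:size}. If $3\nmid m-1$, then $(m-1,m-1,m+2)$ is free. Lemma \ref{lem:hoffman} then gives $w_{-1}u_{-1}\le w_{-1}\frac{m-1}n+(1+o(1))x_2$. Adding the two inequalities and using \eqref{eq:size}, we get $|\mcF|\ge\Sigma_{m-1}-\binom{n-1}{m-2}$, which is the second claim.
\end{proof}

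\section{Alternating Groups of Degree Divisible by Four}\label{sec:four}

In this section, $4\mid n$ and $\Gamma=\binom{n/2}{n/4}$, so that $\Gamma$ has order of magnitude $2^{n/2}/\sqrt n$. We prove that $|\mcO|-|\mcS|\le\Gamma$ for every admissible pair.

Two sets $X,Y\in V$ are \textit{orthogonal} if $X+Y\in\mcB$. This says that the corresponding $\pm1$ vectors are orthogonal in $\mathbb R^n$. A \textit{matching} is a set of disjoint pairs of points of $\Omega$. A set \textit{splits} a pair if it contains exactly one of its points, and a subspace splits a pair if one of its elements does. The \textit{balance} of a coset in $V$ is the proportion of its elements that are balanced.

We use three standard results. The first combines the Balog--Szemer\'edi--Gowers theorem with Ruzsa's theorem on sets of small doubling, the second is due to Freiman, and the third is the uncertainty principle. See \cite{TV} for all of them.

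\begin{thm}\label{thm:additive}\mbox{}
\begin{enumerate}[(1)]
\item For each $c>0$, there is $c'>0$ with the following property. Let $Q\subseteq V$, and suppose that at least $c|Q|^2$ ordered pairs from $Q$ have their sums in a set of size at most $|Q|/c$. Then some coset of a subspace $H$ with $|H|\le|Q|/c'$ contains at least $c'|Q|$ elements of $Q$.
\item If $\varnothing\in T\subseteq V$ and $|T+T|<\frac32|T|$, then $T+T$ is a subspace.
\item A nonzero linear combination of $s$ characters of a finite abelian group is nonzero on at least a proportion $1/s$ of the group.
\end{enumerate}
\end{thm}

\subsection{Cosets with many balanced elements}

The first lemma is a variant of a bound of Linial and Samorodnitsky \cite{LS} for codes of rate greater than $1/2$.

\begin{lem}\label{lem:AC}
Let $\chi_1,\dots,\chi_s$ be characters of a finite $\F_2$-space $H$ that generate a group of order $2^r$, where $2r>s$. Let $F=\sum c_i\chi_i$, with each $c_i\in\{\pm1,\pm2\}$. Then $F$ takes any given value on a proportion $O((2r-s)^{-1/2})$ of $H$.
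\end{lem}
\begin{proof}
Assume that $\chi_1,\dots,\chi_r$ are independent. For real $\theta$, let $f=\prod_{j\le r}e^{i\theta c_j\chi_j}$ and $g=\prod_{j>r}e^{i\theta c_j\chi_j}$. Let $\mu(\theta)$ be the largest of $|\cos c\theta|$ and $|\sin c\theta|$ for $c=1,2$.

Identify the group generated by the $\chi_j$ with $\F_2^r$. The Fourier transform of $g$ has $\ell^2$ norm $1$ and is supported on a subspace $L$ of dimension at most $s-r$. The function $|\hat f|^2$ is the distribution of a random vector with independent coordinates, each taking either value with probability at most $\mu(\theta)^2$. On $L$, at least $2r-s$ coordinates are determined by the others. So, $\sum_{L}|\hat f|^2\le\mu(\theta)^{2(2r-s)}$. By the Cauchy--Schwarz inequality, the mean of $e^{i\theta F}=fg$ has absolute value at most $\mu(\theta)^{2r-s}$.

Thus, the proportion in question is at most $\frac1{2\pi}\int_0^{2\pi}\mu(\theta)^{2r-s}\,d\theta$. The result follows, because $\log\mu(\theta)\le-c\,\mathrm{dist}(\theta,\frac\pi4\mathbb Z)^2$ for an absolute constant $c>0$.
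\end{proof}

For a subspace $H\le V$ and $J\subseteq\Omega$, let $r_H(J)$ be the dimension of $\{h\cap J:h\in H\}$.

\begin{cor}\label{cor:AC}
Let $Y\in V$.
\begin{enumerate}[(1)]
\item If $|(Y+h)\cap J|$ takes the same value for at least $c|H|$ elements $h\in H$, then $2r_H(J)-|J|\le O(c^{-2})$.
\item Let $K$ be a subspace that splits no pair of a matching $M$, where $\dim K$ and $|M|$ are at least $n/2-d$. If $Y$ leaves $j>4d$ pairs of $M$ unsplit, then $Y+K$ has balance $O((j-4d)^{-1/2})$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), apply Lemma \ref{lem:AC} to $\sum_{i\in J}(-1)^{Y_i+h_i}$. For (2), consider $\sum_{i\in\Omega}(-1)^{Y_i+h_i}$ as a function of $h\in K$. The pairs split by $Y$ cancel. The other pairs and the unmatched points leave $s\le j+2d$ characters, for which $r\ge\dim K-(|M|-j)\ge j-d$.
\end{proof}

Next, we need a weak form of Flanders's theorem \cite{Flanders} that is valid over $\F_2$.

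\begin{lem}\label{lem:rank}
Let $\Phi$ be a vector space of linear maps between two finite dimensional $\F_2$-spaces, each map having rank at most $\rho$. Then there is a subspace of codimension at most $\rho^2$ that all of $\Phi$ sends into a single subspace of dimension at most $\rho^2$.
\end{lem}
\begin{proof}
For as long as possible, choose $\phi_j\in\Phi$ and $g_j\in\bigcap_{i<j}\ker\phi_i$ with $\phi_jg_j\notin\sum_{i<j}\operatorname{im}\phi_i$. Choose a functional $f_j$ that vanishes on this sum and has $f_j\phi_jg_j=1$. It suffices to show that the number $L$ of steps is at most $\rho$.

Let $\phi=\sum\xi_j\phi_j$, and consider the $L\times L$ matrix $(f_a\phi g_b)$. We have $f_a\phi_jg_b=0$ when $\max(a,b)>j$. So, the submatrix with $a,b\ge j$ depends only on $\xi_j,\dots,\xi_L$, and $\xi_j$ occurs only in its corner entry, with coefficient $1$. We may therefore choose $\xi_L,\dots,\xi_1$ in turn to make each of these submatrices nonsingular. Then $L\le\operatorname{rank}\phi\le\rho$.
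\end{proof}

We can now show that a large coset of substantial balance comes from a matching. The third paragraph of the proof is related to the analog of Kneser's theorem for products of codes \cite{MZ}.

\begin{prop}\label{prop:matching}
Fix $c>0$. Let $H\le V$ satisfy $|H|\ge2^{n/2}/n^3$, and suppose that $X+H$ has balance at least $c$. Then there are a subspace $K\le H$ and a matching $M$ such that $K$ splits no pair of $M$, and both $\dim K$ and $|M|$ are at least $n/2-O(\log^2n)$.
\end{prop}
\begin{proof}
Let $Z=\mcB\cap(X+H)$, and let $T$ be the set of $h\in H$ with $|Z\cap(Z+h)|\ge c^2|H|/2$. By averaging, $|T|\ge c^2|H|/2$. If $z$ and $z+h$ are both balanced, then $z$ contains half of $h$ and half of $\overline h$. So, Corollary \ref{cor:AC}(1) gives $r_H(h)+r_H(\overline h)\le n/2+O(1)$ for $h\in T$.

Define $\phi_h\colon H\to V/H$ by $\phi_h(g)=(g\cap h)+H$. This map depends linearly on $h$. Its rank is $r_H(h)+r_H(\overline h)-\dim H$, which is $O(\log n)$ for $h\in T$. The span $H_1$ of $T$ has bounded index in $H$. Each element of $H_1$ is a sum of $O(1)$ elements of $T$, since elements whose word lengths are $0,3,6,\dots$ give disjoint translates of $T$. Hence, $\phi_h$ has rank $O(\log n)$ for all $h\in H_1$. Intersect $H_1$ with the subspace provided by Lemma \ref{lem:rank}. This gives $H_2\le H$, of dimension $r\ge\dim H-O(\log^2n)$, such that the sets $g\cap g'$ with $g,g'\in H_2$ span a space of dimension $r+\rho$, where $\rho=O(\log^2n)$.

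Let $v_1,\dots,v_n$ be the coordinate functionals on $H_2$, numbered so that $v_1,\dots,v_r$ is a basis of the dual space. Let $g_1,\dots,g_r\in H_2$ be the dual basis. The bilinear forms $v_i\otimes v_i$ span a space of dimension $r+\rho$, and we may assume that the first $r+\rho$ of them form a basis of it. Let $K$ be the common kernel of $v_{r+1},\dots,v_{r+\rho}$. For any $i$, write $v_i\otimes v_i=\sum_{a\le r+\rho}\lambda_a\,v_a\otimes v_a$. Evaluating at $(g_a,g)$ gives
\[
v_i(g_a)\,v_i(g)=\lambda_av_a(g)\qquad(a\le r,\ g\in K).
\]
If $v_i$ is nonzero on $K$, choose $a$ with $v_i(g_a)=1$; then $v_i=v_a$ on $K$. So, the nonzero coordinate functionals on $K$ fall into $t$ classes of equal ones, where $\dim K\le t\le r\le\dim K+\rho$.

Let $J$ be the union of the classes of size one, and let $K'=\{g\in K:g\subseteq J\}$. Then $\dim K'\ge\dim K-(t-|J|)\ge|J|-\rho$. Some coset of $K'$ has balance at least $c$. By Corollary \ref{cor:AC}(1), $|J|\le2\rho+O(1)$. Form $M$ by choosing one pair from each of the other classes.
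\end{proof}

The next two lemmas allow us to apply this to sets that are not cosets. The first is in the spirit of the sparse basis arguments used for minrank \cite{GRW}.

\begin{lem}\label{lem:sparse}
There is an absolute constant $\delta>0$ such that every $Q\subseteq V$ with $|Q|\ge2^{0.4n}$ contains at least $\delta|Q|^2$ ordered pairs that are not orthogonal.
\end{lem}
\begin{proof}
Suppose that there are fewer, and regard $Q$ as a set of $\pm1$ vectors in $\mathbb R^n$. Choose $X_1,\dots,X_{2n},Y\in Q$ independently and uniformly. At most $n$ of these vectors lie outside the span of the others. So, by symmetry, $Y$ is in the span of the $X_i$ with probability greater than $1/2$. With probability at least $3/4$, $Y$ is orthogonal to all but at most $l=\lfloor8\delta n\rfloor$ of the $X_i$. Fix the $X_i$ so that at least $|Q|/4$ vectors $Y$ have both properties.

For a set $I$ of $l$ indices, the vectors in the span that are orthogonal to every $X_i$ with $i\notin I$ form a space of dimension at most $l$. Such a space contains at most $2^l$ vectors with entries $\pm1$, since its vectors are determined by $l$ of their coordinates. Thus, $|Q|\le4\binom{2n}l2^l$, which is less than $2^{0.4n}$ if $\delta$ is small.
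\end{proof}

\begin{lem}\label{lem:two}
Let $M$ and $M'$ be matchings, each with $n/2-o(n)$ pairs. The number of sets that split at most $o(n)$ pairs of $M$, and all but at most $o(n)$ pairs of $M'$, is at most $2^{n/4+o(n)}$.
\end{lem}
\begin{proof}
There are $2^{o(n)}$ ways to choose and delete the exceptional pairs. No remaining pair can belong to both matchings. So, the remaining pairs form a graph on $\Omega$ whose components are $o(n)$ paths (possibly single points) and some cycles of length at least $4$. On each component, there are at most two choices for the set.
\end{proof}

\begin{prop}\label{prop:piece}
Fix $c,\varepsilon>0$. Let $Q\subseteq\mcB$ satisfy $|Q|\ge2^{n/2}/n^2$ and the hypothesis of Theorem \ref{thm:additive}(1). Then there are a subset $P\subseteq Q$, whose proportion in $Q$ is bounded below in terms of $c$, and a matching $M$ with $n/2-O(\log^2n)$ pairs, such that:
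\begin{enumerate}[(1)]
\item every element of $P$ splits all but $O(\log^2n)$ pairs of $M$;
\item every set orthogonal to at least $\varepsilon|P|$ elements of $P$ splits $O(\log^2n)$ pairs of $M$.
\end{enumerate}
\end{prop}
\begin{proof}
Take the coset $X+H$ from Theorem \ref{thm:additive}(1). The density of $Q$ in it is at least $c'^2$, so Proposition \ref{prop:matching} provides $K$ and $M$. Let $P$ be the part of $Q$ lying in those cosets $X'+K\subseteq X+H$ in which $Q$ has density at least $c'^2/2$. Then $|P|\ge c'|Q|/2$, and (1) follows from Corollary \ref{cor:AC}(2).

If $Y$ is as in (2), then $X'+Y+K$ has balance at least $\varepsilon c'^2/2$ for one of these cosets. So, both $X'$ and $X'+Y$ split all but $O(\log^2n)$ pairs of $M$, which gives (2).
\end{proof}

\subsection{The bound for admissible pairs}

Suppose that, for infinitely many $n$, there is an admissible pair with $|\mcO|-|\mcS|>\Gamma$. We work along such a sequence of pairs until we reach a contradiction. Let $N=|\mcO|$, so that $N>\Gamma$ and $|\mcS|<N$.

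\begin{lem}\label{lem:step1}
The number of orthogonal pairs in $\mcO$ is $o(N^2)$.
\end{lem}
\begin{proof}
Fix $\varepsilon>0$, and let $Q\subseteq\mcO$ have at least $\varepsilon N$ elements. By Lemma \ref{lem:sparse}, $Q$ has at least $\delta|Q|^2$ pairs that are not orthogonal. Only $o(|Q|^2)$ of these are bad, and the others have their sums in $\mcS$. So, Proposition \ref{prop:piece} applies to $Q$. Using it repeatedly, we partition $\mcO$ into boundedly many pieces satisfying its conclusions, and a remainder of size less than $\varepsilon N$.

Let $P$ and $P'$ be pieces, possibly equal. By Lemma \ref{lem:two}, at most $2^{n/4+o(n)}=o(N)$ elements of $P'$ are orthogonal to $\varepsilon|P|$ or more elements of $P$. Hence, $\mcO$ has at most $(3\varepsilon+o(1))N^2$ orthogonal pairs.
\end{proof}

\begin{lem}\label{lem:step2}
There are a subspace $H$ and an element $X\in\mcO$ with the following properties, where $P=\mcO\cap(X+H)$.
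\begin{enumerate}[(1)]
\item $|H|$ and $|P|$ are both $(1+o(1))N$, and $|H\cap\mcB|=o(N)$.
\item $H\setminus\mcB\subseteq\mcS$ and $H\cap\mcO=\varnothing$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\nu(D)=|\mcO\cap(\mcO+D)|$, so that $\nu\le N$ and $\sum_D\nu(D)=N^2$. By Lemma \ref{lem:step1} and admissibility, $\sum_{D\in\mcS}\nu(D)=(1-o(1))N^2$. Let $T=\{D\in\mcS:\nu(D)\ge0.9N\}$. Since $|\mcS|<N$, we have $|T|=(1-o(1))N$ and $\sum_{D\in T}\nu(D)=(1-o(1))N^2$.

We have $\nu\ge0.8N$ on $T+T$, so $|T+T|\le1.25N$. By Theorem \ref{thm:additive}(2), $H=T+T$ is a subspace, and it contains $T$. Thus, all but $o(N^2)$ pairs from $\mcO$ lie in a common coset of $H$. One coset $X+H$ must then contain $(1-o(1))N$ elements of $\mcO$.

Each element of $H$ is the sum of at least $0.8N>2^{0.45n}$ pairs. Admissibility now gives (2), and Lemma \ref{lem:step1} gives $|H\cap\mcB|=o(N)$. Finally, $|P|\le|H|\le|\mcS|+o(N)$.
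\end{proof}

Let $\mcO'=\mcO\setminus P$, $\mcS'=\mcS\setminus H$, and $E=|H\cap\mcB|+|\mcO'|$. Then $E=o(N)$, and by Lemma \ref{lem:step2}(2) our assumption becomes
\begin{equation}\label{eq:key}
\Gamma+(|H|-|P|)+|\mcS'|<E.
\end{equation}
Call $X+H$, and $X+Y+H$ for $Y\in\mcO'$, the \textit{special} cosets. For $Y\in\mcO'$, all but $2^{0.45n}<\Gamma$ elements of $Y+P$ lie in $\mcB\cup\mcS'$. So, \eqref{eq:key} shows that
\begin{equation}\label{eq:special}
\text{each special coset has fewer than $E$ unbalanced elements.}
\end{equation}

\begin{lem}\label{lem:step3}
We have $\dim H\ge n/2-O(1)$, and every special coset is contained in $\mcB$.
\end{lem}
\begin{proof}
Apply Proposition \ref{prop:matching} to $X+H$ to obtain $K$ and $M$. By Corollary \ref{cor:AC}(2), there is $d=O(\log^2n)$ with the following property. If we call a set \textit{good} when it leaves at most $d$ pairs of $M$ unsplit, then a coset of $K$ either consists of good sets or has balance at most $1/2$. By \eqref{eq:special}, more than half of each special coset is good. So, every element of $H$, or of $Y+H$ with $Y\in\mcO'$, is a sum of two good sets, and therefore splits at most $2d$ pairs of $M$. By Corollary \ref{cor:AC}(2), each of these cosets of $H$ contains $O(\beta)$ balanced sets, where $\beta=|H|/\sqrt n$.

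We claim that $|\mcO'|=O(\beta)$. Otherwise, $|\mcO'|/\beta\to\infty$ along a subsequence, and then $|\mcS'|<E\le2|\mcO'|$. By Lemma \ref{lem:sparse}, $\mcO'$ has at least $\delta|\mcO'|^2$ pairs that are not orthogonal. Only $o(|\mcO'|^2)$ of them are bad or lie in a single coset of $H$, and the others have their sums in $\mcS'$. By Proposition \ref{prop:piece}, a proportion of $\mcO'$ that is bounded away from zero splits all but $o(n)$ pairs of a matching $M'$ with $n/2-o(n)$ pairs. These sets split only $o(n)$ pairs of $M$, which contradicts Lemma \ref{lem:two}.

Thus, $\Gamma<E=O(|H|/\sqrt n)$, and so $\dim H\ge n/2-O(1)$.

A pair split by $H$ is split by half of its elements, so $H$ splits at most $4d$ pairs of $M$. Let $W$ be a good element of a special coset. After cancellation, the function $h\mapsto\sum_{i\in\Omega}(-1)^{W_i+h_i}$ on $H$ is a combination of $O(\log^2n)$ characters. By \eqref{eq:special}, it is nonzero on a proportion $O(n^{-1/2})$ of $H$. By Theorem \ref{thm:additive}(3), it vanishes identically.
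\end{proof}

\begin{thm}\label{thm:adm}
If $n$ is sufficiently large and $4\mid n$, then $|\mcO|-|\mcS|\le\Gamma$ for every admissible pair.
\end{thm}
\begin{proof}
We continue with the assumptions above. For a subspace $L\le V$, call two points equivalent if $L$ does not split them, and call the resulting classes the \textit{$L$-classes}. Distinct characters are linearly independent. So, if $W+L\subseteq\mcB$, then $W$ contains exactly half of each $L$-class. In that case, all $L$-classes have even size, and $L$ consists of unions of pairs of some perfect matching. In particular, $|L\cap\mcB|\le\Gamma$.

Suppose that $\mcO'\subseteq Y+H$ for some $Y\in\mcO'$, and let $L=H\cup(Y+H)$. If $\mcO'$ is empty, let $L=H$. By Lemma \ref{lem:step3}, $X+L\subseteq\mcB$. Since $H\cap\mcO'=\varnothing$, we get $E\le|L\cap\mcB|\le\Gamma$, contrary to \eqref{eq:key}. So, $\mcO'$ meets at least two cosets of $H$.

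Let $t$ be the number of $H$-classes, and let $t_2$ be the number of size two. The classes have even size and $t\ge\dim H\ge n/2-O(1)$, so $t_2=n/2-O(1)$. Let $\mcW$ be the subspace of sets that split no $H$-class of size two. For $Y\in\mcO'$, both $X$ and $X+Y$ split every such class. Hence, $H\cup\mcO'\subseteq\mcW$. Moreover, $|\mcW|=O(2^{n/2})$, and $H$ has bounded index in $\mcW$.

If $t=n/2$, then $E\le|\mcW\cap\mcB|=\Gamma$, again contrary to \eqref{eq:key}. So, $t\le n/2-1$. Each element of $H$ is a union of classes, and therefore
\[
|H\cap\mcB|\le2^{t-t_2}\binom{t_2}{\lfloor t_2/2\rfloor}\le\big(\tfrac12+o(1)\big)\Gamma.
\]
By \eqref{eq:key},
\begin{equation}\label{eq:last}
|\mcO'|-|\mcS'|\ge\Gamma/3.
\end{equation}

Call $U,U'\in\mcW$ \textit{far} if $n/10\le|U+U'|\le9n/10$. Only $o(\Gamma)$ elements of $\mcW$ fail to be far from a given one. If $W\in\mcW$ is orthogonal to two far sets $U$ and $U'$, then $W+U$ contains half of $U+U'$ and half of its complement. These are two binomial conditions on disjoint collections of at least $n/20-O(1)$ classes. So, there are $O(2^{n/2}/n)=o(\Gamma)$ such sets $W$.

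By \eqref{eq:last}, some coset of $H$ contains at least a constant multiple of $\Gamma$ elements of $\mcO'$. Choose $Y_0\in\mcO'$ outside this coset, and then $Y_1\in\mcO'$ inside it and far from $Y_0$. Any two of $\varnothing,Y_0,Y_1$ are far. For $a=0,1$, let
\[
\mcT_a=\{Y_a+Y: Y\in\mcO',\ Y\notin Y_a+H\}\subseteq\mcW\setminus H.
\]
Then $|\mcT_0|+|\mcT_1|\ge|\mcO'|$. Every element of $\mcT_a$ is orthogonal to $Y_a$, and every balanced set is orthogonal to $\varnothing$. Hence, $\mcT_0\cap\mcT_1$, $\mcT_0\cap\mcB$, and $\mcT_1\cap\mcB$ all have size $o(\Gamma)$. By admissibility, all but $2^{0.45n}$ of the unbalanced elements of $\mcT_a$ lie in $\mcS'$. Thus, $|\mcS'|\ge|\mcO'|-o(\Gamma)$, which contradicts \eqref{eq:last}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:normal}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
When $6\mid n$, part (1) is Theorem \ref{thm:known}(2). In the other cases of (1) and (2), the group $G$ has type I. The lower bounds follow from Theorem \ref{thm:red1} and Propositions \ref{prop:2mod3}, \ref{prop:1mod6}, \ref{prop:4mod6}, and \ref{prop:3mod6}.

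For the upper bounds, take the principal subgroups, the subgroup $A_n$ if $G=S_n$, and the stabilizers of all sets of size at most $m-2$. An element not yet covered has an odd number of cycles, is not an $n$-cycle, and has no cycle shorter than $m-1$. So, it has three cycles, the shortest of length $m-1$ or $m$. Fix a point $\omega\in\Omega$. We add the stabilizers of the following sets.
\begin{itemize}
\item If $n=3m+2$, take all sets of size $m-1$ or $m$.
\item If $n=3m+1$ is odd, take all sets of size $m-1$, and the $m$-sets that avoid $\omega$. In cycle type $(m,m,m+1)$, one of the $m$-cycles avoids $\omega$.
\item If $n=3m+1$ is even, take all $m$-sets. The other cycle types are $(m-1,m-1,m+3)$ and $(m-1,m+1,m+1)$. All of their entries are even, so these elements lie in $2$-block subgroups.
\item If $n=3m$ is odd, then elements of type $(m,m,m)$ and $(m-1,m,m+1)$ lie in $3$-block subgroups. For the second type, the blocks are the $m$-cycle and two sets between which the other cycles alternate. The remaining type is $(m-1,m-1,m+2)$. If $3\mid m-1$, then these elements also lie in $3$-block subgroups, and we add nothing. Otherwise, take the $(m-1)$-sets that avoid $\omega$.
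\end{itemize}
In each case, we have used $\tau(n)$ set stabilizers in total.

In part (3), the lower bound follows from Theorems \ref{thm:red2} and \ref{thm:adm}. For the upper bound, fix a perfect matching $M$ of $\Omega$, and call a set a \textit{transversal} if it splits every pair of $M$. Take the stabilizers of
\begin{itemize}
\item the $2^{n-2}$ bipartitions of odd size;
\item the $\frac12\binom n{n/2}-2^{n/2-1}$ balanced bipartitions $[X]$ for which $X$ is not a transversal;
\item the $2^{n/2-1}-1-\frac12\Gamma$ unbalanced bipartitions $[D]$ for which $D$ is a union of pairs of $M$.
\end{itemize}
The total is the number stated. Let $g\in A_n$. If $g$ has a cycle of odd length, then it stabilizes a bipartition of the first kind. Otherwise, $g$ has at least two cycles, all of even length. Let $D$ be one of them, and choose $X$ so that every cycle alternates between $X$ and $\overline X$. Then $g$ stabilizes $[X]$, $[X+D]$, and $[D]$, and the first two are balanced. If $X$ or $X+D$ is not a transversal, then $g$ is covered. If both are, then $D$ is a union of pairs of $M$, so $[D]$ is of the second or third kind.
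\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:normal}]
Suppose that a minimal cover $\mcC$ is closed under conjugation, and let $H\in\mcC$. Then $H\ne1$, so its normalizer is a proper subgroup of $A_n$, of index at most $|\mcC|<2^n$. By Theorem \ref{thm:prim} and Lemma \ref{lem:orders}, the normalizer stabilizes a bipartition. Replace the conjugates of $H$ by the stabilizers of all bipartitions of that size. Doing this for each class in $\mcC$ gives a cover that is no larger.

Permutations with two cycles of odd length force every odd size to occur. Permutations with two cycles of length $n/2$ stabilize only balanced bipartitions, so size $n/2$ occurs as well. Therefore, $|\mcC|\ge2^{n-2}+\frac12\binom n{n/2}$, contrary to Theorem \ref{thm:main}(3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cohn} J. H. E. Cohn, On $n$-sum groups, \textit{Math. Scand.} 75 (1994), 44--58.

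\bibitem{DM} J. D. Dixon and B. Mortimer, \textit{Permutation Groups}, Springer, 1996.

\bibitem{Flanders} H. Flanders, On spaces of linear transformations with bounded rank, \textit{J. London Math. Soc.} 37 (1962), 10--16.

\bibitem{FK} P. Frankl and A. Kupavskii, Two problems on matchings in set families -- in the footsteps of Erd\H os and Kleitman, \textit{J. Combin. Theory Ser. B} 138 (2019).

\bibitem{FGG} F. Fumagalli, M. Garonzi, and P. Gheri, On the maximal number of elements pairwise generating the finite alternating group, \textit{J. Combin. Theory Ser. A} 205 (2024).

\bibitem{FGM} F. Fumagalli, M. Garonzi, and A. Mar\'oti, On the maximal number of elements pairwise generating the symmetric group of even degree, \textit{Discrete Math.} 345 (2022).

\bibitem{GKS} M. Garonzi, L.-C. Kappe, and E. Swartz, On integers that are covering numbers of groups, arXiv:1805.09047.

\bibitem{GRW} A. Golovnev, O. Regev, and O. Weinstein, The minrank of random graphs, \textit{IEEE Trans. Inform. Theory} 64 (2018).

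\bibitem{KNS} L.-C. Kappe, D. Nikolova-Popova, and E. Swartz, On the covering number of small symmetric groups and some sporadic simple groups, arXiv:1409.2292.

\bibitem{Kleitman} D. J. Kleitman, Maximal number of subsets of a finite set no $k$ of which are pairwise disjoint, \textit{J. Combin. Theory} 5 (1968), 157--163.

\bibitem{LS} N. Linial and A. Samorodnitsky, Linear codes and character sums, \textit{Combinatorica} 22 (2002), 497--522.

\bibitem{Lovasz} L. Lov\'asz, On the Shannon capacity of a graph, \textit{IEEE Trans. Inform. Theory} 25 (1979), 1--7.

\bibitem{Maroti} A. Mar\'oti, Covering the symmetric groups with proper subgroups, \textit{J. Combin. Theory Ser. A} 110 (2005), 97--111.

\bibitem{MZ} D. Mirandola and G. Z\'emor, Critical pairs for the product Singleton bound, \textit{IEEE Trans. Inform. Theory} 61 (2015).

\bibitem{PS} C. E. Praeger and J. Saxl, On the orders of primitive permutation groups, \textit{Bull. London Math. Soc.} 12 (1980), 303--307.

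\bibitem{Swartz} E. Swartz, On the covering number of symmetric groups having degree divisible by six, \textit{Discrete Math.} 339 (2016), 2593--2604.

\bibitem{SW1} E. Swartz and N. J. Werner, Covering numbers of commutative rings, \textit{J. Pure Appl. Algebra} 225 (2021).

\bibitem{SW2} E. Swartz and N. J. Werner, The covering numbers of rings, arXiv:2112.01667.

\bibitem{TV} T. Tao and V. Vu, \textit{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{Tom} M. J. Tomkinson, Groups as the union of proper subgroups, \textit{Math. Scand.} 81 (1997), 191--198.

\end{thebibliography}

\end{document}
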